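\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetry for degenerate elliptic equations in a ball]
{An elementary proof of symmetry for non-negative solutions to degenerate elliptic equations in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u\in C^1(\overline{B_R})$ be a non-negative solution of $-\operatorname{div}[g(|\nabla u|)|\nabla u|^{-1}\nabla u]=f(|x|,u)$ vanishing on $\partial B_R$, with $f$ continuous and non-increasing in $|x|$. Brock and Tak\'a\v{c} showed that $u$ is radial if $f$ obeys growth conditions at its zeros, or if $u$ minimizes the energy. Their proofs depend on the theory of continuous Steiner symmetrization. We give a self-contained proof in which that theory is replaced by one explicit test function, built from maxima and minima of translates and reflections of $u$. Global and local minimizers are treated by a single computation, which needs no extra hypothesis on $f$ or $g$.
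\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Gidas, Ni and Nirenberg \cite{GNN}, a positive solution of $-\Delta u=f(u)$ in a ball with zero boundary values is radial when $f$ is Lipschitz. We are concerned with weak solutions of the more general problem
$$
{\bf (P)}\quad\left\{
\begin{array}{l}
u\in C^1(\overline B),\quad u\ge0,\quad u\not\equiv0,\quad u=0\ \mbox{ on }\partial B,\\[1mm]
-\mathscr Lu:=-\operatorname{div}\Big(\dfrac{g(|\nabla u|)}{|\nabla u|}\nabla u\Big)=f(|x|,u)\ \mbox{ in }B,
\end{array}\right.
$$
where $B=B_R(0)\subset\mathbb R^N$ and, throughout,
\begin{gather}
g\in C[0,\infty)\ \mbox{ is strictly increasing},\qquad g(0)=0,\label{g}\\
f\in C([0,R]\times[0,\infty))\ \mbox{ is non-increasing in its first variable.}\label{f}
\end{gather}
The question is whether
$$
{\bf (S)}\quad\left\{
\begin{array}{l}
u(x)=U(|x|),\ \mbox{ and there is }R'\in[0,R)\mbox{ such that}\\
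U\mbox{ is constant on }[0,R']\mbox{ and }U'<0\mbox{ on }(R',R).
\end{array}\right.
$$
Note that {\bf (S)} implies $u>0$ in $B$. It can fail, because the graph of $u$ may have a plateau carrying off-centre bumps \cite[Example 1.1]{BT}. The main results of Brock and Tak\'a\v{c} \cite{BT} exclude this, and we prove them in the following form. The growth conditions {\bf (a)}, {\bf (b)}, {\bf (c)} at the zeros of $f$ are recalled in Section 3.

\begin{thmA}
A solution $u$ of {\bf (P)} satisfies {\bf (S)} in each of the following cases.
\begin{enumerate}
\item[(i)] Condition {\bf (c)} holds, and $N\ge2$ or $f(\cdot,0)\ge0$.
\item[(ii)] Conditions {\bf (a)} and {\bf (b)} hold, and $N\ge2$ or $f(\cdot,0)\ge0$. In this case $R'=0$.
\item[(iii)] $f=f(u)$, and either $u$ is a global minimizer of the energy, or $N\ge2$ and $u$ is a local minimizer in the $C^1$ norm.
\end{enumerate}
\end{thmA}

Parts (i) and (ii) are Theorems 3.9 and 3.10 of \cite{BT}. Part (iii) covers Theorems 4.2, 4.5 and 4.9 there, and dispenses with the additional hypotheses on $f$ and $g$ in the last two. Three provisos are missing from the statements in \cite{BT}: the restrictions on $N=1$ in (i) and in (iii), and the monotonicity of the comparison function in {\bf (b)} and {\bf (c)}, which is a hypothesis of the maximum principle quoted there. The theorem is false if any of them is omitted; see Remarks \ref{rem1}, \ref{rem2} and \ref{rem3}.

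Most of the difficulty lies in Brock's theorem \cite[Theorem 7.2]{Br2} that every solution is \emph{locally symmetric}, that is, radial on certain annuli and flat elsewhere. This theorem is quoted in \cite{BT}. Its proof requires the construction of continuous Steiner symmetrization, a P\'olya--Szeg\H{o} inequality for it, and an analysis of asymptotic equality in that inequality \cite{Br1,Br2}. The earlier work \cite{Br3} on the $p$-Laplacian and Zhan's recent extension to measurable $f$ \cite{Zh} rest on the same theory. There are two other approaches: local moving planes, applied to the $p$-Laplacian in \cite{DFM}, and the isoperimetric method \cite{Li,Se}, which needs $f\ge0$. Neither covers {\bf (P)}.

In Section 2 we prove local symmetry directly. We keep Brock's plan, which is to test the equation with a small rearrangement of $u$, obtain a reflection law for $\nabla u$, and deduce the annuli from it (compare \cite[Theorems 6.1 and 6.2]{Br2}). The new ingredient is the rearrangement. It is one pass of the bubble sort algorithm, made of two-point exchanges as in polarization \cite{BS,So}. Since it only permutes the values of $u$ and $|\nabla u|$, no P\'olya--Szeg\H{o} inequality is needed. If the reflection law failed, the rearrangement with step $h$ would change $\nabla u$ by a fixed amount on a layer of thickness comparable to $h$, and the equation forbids this.

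Parts (i) and (ii) are proved in Section 3 from the radial differential equation, and part (iii) in Section 4. We use no maximum principle, Pohozaev identity or second variation. The only tools are calculus, basic properties of Lipschitz functions, and Sard's theorem in one variable.

\section{Local symmetry}

Let $u$ solve {\bf (P)}. We extend it by zero and denote its Lipschitz constant by $L$. Put $f(r,t)=f(R,t)$ for $r>R$, and
$$G(t)=\int_0^tg(\sigma)\,d\sigma,\qquad F(r,t)=\int_0^tf(r,\sigma)\,d\sigma.$$
The symbols $\vee$ and $\wedge$ stand for maximum and minimum.

Any hyperplane has the form $\{x\cdot e=\lambda\}$ with $|e|=1$ and $\lambda\ge0$. Fix one, and use the coordinates $(s,y)$ given by $x=(\lambda+s)e+y$, $y\perp e$. We usually suppress $y$. For $h>0$ we define $c=c_h$ on $\{s\ge-h\}$ and $w=w_h$ on $\mathbb R^N$ by
\begin{equation}\label{start}
c(-s)=u(s)\vee u(-s),\qquad c(s)=u(s)\wedge u(-s)\qquad(0\le s\le h),
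\end{equation}
and, recursively for $s\ge h$,
\begin{equation}\label{sort}
\begin{aligned}
w(s-2h)&=c(s-2h)\vee u(s),\\
w(-s)&=\big(c(s-2h)\wedge u(s)\big)\vee u(-s),\\
c(s)&=\big(c(s-2h)\wedge u(s)\big)\wedge u(-s).
\end{aligned}
\end{equation}
Thus $c$ carries a running minimum outwards, and $w$ records the values left behind. Both formulas for $c(h)$ give $u(h)\wedge u(-h)$, and both formulas for $w(-h)$ give $u(h)\vee u(-h)$. Hence $c$ and $w$ are well defined and $L$-Lipschitz.

\begin{lemma}\label{small}
For every $\delta>0$ the set $\{|\nabla w_h-\nabla u|\ge\delta\}$ has measure $o(h)$ as $h\to0$.
\end{lemma}

\begin{proof}
By an \emph{exchange} we mean taking values placed at two points $s'$ and $s$ with $|s'|\le s$, and putting the larger at $s'$ and the smaller at $s$. Formula \eqref{start} is one exchange. Formula \eqref{sort} consists of two, first between $s-2h$ and $s$, then between $-s$ and $s$.

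Since $\lambda\ge0$, the point $s'$ is at least as close to the origin as the point $s$. So an exchange never moves a positive value out of $B$, and $c$ and $w$ vanish outside $B$. Nor does an exchange decrease the sum of the two values of $F(|x|,\cdot)$, because by \eqref{f}
$$F(r,t')+F(r',t)\ge F(r,t)+F(r',t')\qquad(r\le r',\ t\le t').$$
Finally, the gradients of the maximum and minimum of two Lipschitz functions are almost everywhere a permutation of the original gradients. For $j[v]=G(|\nabla v|)-F(|x|,v)$ we therefore have, almost everywhere in $\{s>h\}$,
$$j[w](s-2h)+j[w](-s)+j[c](s)\le j[c](s-2h)+j[u](-s)+j[u](s).$$
Integrate over $\{s>h\}$, cancel $\int_{s>h}j[c]$, and treat \eqref{start} in the same way. This gives
\begin{equation}\label{energy}
\int j[w]\le\int_{|s|<h}j[c]+\int_{|s|>h}j[u]\le\int j[u].
\end{equation}

Next, $c(s)\le (u(s)\wedge u(-s))+2Lh$ for all $s\ge-h$. Inserting this in \eqref{sort} yields $|w-u|\le4Lh$. Consider the excess function
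$$E(\xi,\eta)=G(|\xi|)-G(|\eta|)-\frac{g(|\eta|)}{|\eta|}\,\eta\cdot(\xi-\eta),$$
where the last term is $0$ for $\eta=0$. We test the equation with the Lipschitz function $w-u$, and then use \eqref{energy} and the uniform continuity of $f$ on compact sets:
\begin{align*}
\int_BE(\nabla w,\nabla u)&=\int_B\big(G(|\nabla w|)-G(|\nabla u|)-f(|x|,u)(w-u)\big)\\
&\le\int_B\big(F(|x|,w)-F(|x|,u)-f(|x|,u)(w-u)\big)=o(h).
\end{align*}
By \eqref{g}, $G(|\xi|)$ is $C^1$ and strictly convex. So $E\ge0$, and $E$ has a positive lower bound on the compact set $\{|\xi|,|\eta|\le L,\ |\xi-\eta|\ge\delta\}$. The lemma follows.
\end{proof}

\begin{lemma}[Reflection law]\label{reflect}
Let $x_1\ne x_2$ be points of $B$ with $u(x_1)=u(x_2)<u$ on the open segment between them, and let $e$ be a unit vector parallel to it. If $\partial_eu\neq0$ at one of the two points, then
$$\nabla u(x_2)=\nabla u(x_1)-2(\nabla u(x_1)\cdot e)\,e.$$
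\end{lemma}

\begin{proof}
We use the hyperplane bisecting the segment, so that the two points are $p=(\ell,y_0)$ and $(-\ell,y_0)$ with $\ell>0$. Put
$$a(s)=u(s),\qquad b(s)=u(-s),\qquad\alpha=\nabla a(p),\qquad\beta=\nabla b(p).$$
The claim is that $\alpha=\beta$. Suppose not. The numbers $\alpha\cdot e$ and $\beta\cdot e$ are non-positive and not both zero. Choose $0<\theta\le|\alpha-\beta|/4$ so that one of them is at most $-2\theta$. Then choose $\eta\in(0,\ell)$ with $|\nabla a-\alpha|\le\theta$ and $|\nabla b-\beta|\le\theta$ in $B_{3\eta}(p)$. For small $h$ let
$$\tilde a(s)=\min\{a(s-2kh):\ k=0,1,\dots,\ \ s-2kh>\ell-\eta\},$$
and define $\tilde b$ likewise. By hypothesis, $\tilde a(p)=\tilde b(p)=u(p)$.

By compactness there is $\rho\in(0,\eta/4)$, independent of $h$, such that
$$u(s',y)>a(s,y)\vee b(s,y)\qquad\mbox{for }(s,y)\in B_{2\rho}(p),\ \ |s'|\le\ell-\eta/2.$$
So in $B_{2\rho}(p)$ the values at such $s'$ play no role in the minima defining $c$, $\tilde a$ and $\tilde b$. Hence $c=\tilde a\wedge\tilde b$ there, and $\tilde a,\tilde b$ are locally minima of finitely many translates of $a,b$. In particular they are $L$-Lipschitz, with
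\begin{equation}\label{grad}
|\nabla\tilde a-\alpha|\le\theta,\qquad|\nabla\tilde b-\beta|\le\theta\qquad\mbox{a.e.}
\end{equation}
For $(s,y)\in B_\rho(p)$, formula \eqref{sort} now reads
$$w(s)=\big(\tilde a(s)\wedge\tilde b(s)\big)\vee a(s+2h),\qquad
w(-s)=\big(\tilde a(s)\wedge\tilde b(s-2h)\big)\vee b(s).$$

Consider the open set $S_h=\{x\in B_\rho(p):0<\tilde a-\tilde b<2\theta h\}$.
\begin{itemize}
\item If $\alpha\cdot e\le-2\theta$, then $\tilde a=a$ and $a(s+2h)\le a(s)-2\theta h$. So $w(s)=\tilde b(s)$ on $S_h$, whereas $u(s)=a(s)$.
\item If $\beta\cdot e\le-2\theta$, then $\tilde b=b$ and $b(s-2h)\ge b(s)+2\theta h$. So $w(-s)=\tilde a(s)$ on $S_h$, whereas $u(-s)=b(s)$.
\end{itemize}
Thus $|\nabla w-\nabla u|\ge|\alpha-\beta|/2$ almost everywhere on $S_h$ or on its mirror image.

On the other hand, \eqref{grad} gives
$$\big|(\tilde a-\tilde b)(x)-(\alpha-\beta)\cdot(x-p)\big|\le\tfrac12|\alpha-\beta|\,|x-p|.$$
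Therefore, on every line parallel to $\alpha-\beta$ within a fixed small distance of $p$, the $2L$-Lipschitz function $\tilde a-\tilde b$ runs through all of $[0,2\theta h]$ inside $B_\rho(p)$. Each such line meets $S_h$ in length at least $\theta h/L$. So $|S_h|\ge\kappa h$ with $\kappa>0$ independent of $h$, contrary to Lemma \ref{small}.
\end{proof}

We call $x\in B$ \emph{regular} if $\nabla u(x)\ne0$. In that case $u(x)>0$, and exactly one component of $\{u>u(x)\}$ has $x$ in its closure. We denote it by $K(x)$.

\begin{lemma}\label{ball}
For regular $x_0$ the set $K(x_0)$ is a ball, and its boundary consists of regular points. Its centre is a locally constant function of $x_0$.
\end{lemma}

\begin{proof}
Let $t=u(x_0)$ and $n=\nabla u(x_0)$. For a unit vector $e$ with $n\cdot e>0$, let $\ell(e)$ be the least $\ell>0$ with $u(x_0+\ell e)=t$. By Lemma \ref{reflect},
$$\nabla u(x_0+\ell(e)e)=n-2(n\cdot e)e.$$
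So the chord is transversal to $\{u=t\}$ at both ends, and $u>t$ in between. By the implicit function theorem, $\ell$ is $C^1$. Differentiating $u(x_0+\ell e)=t$ along a curve of unit vectors gives
$$0=\big(n-2(n\cdot e)e\big)\cdot(\dot\ell e+\ell\dot e)=-\dot\ell\,(n\cdot e)+\ell\,(n\cdot\dot e).$$
Hence $\ell(e)=2\kappa\,n\cdot e$ for a constant $\kappa>0$. This says that the chords fill the ball $B_r(z)$ with $z=x_0+\kappa n$ and $r=\kappa|n|$. So $K(x_0)=B_r(z)$, and the radial derivative of $u$ equals $-|n|$ on all of $\partial B_r(z)$.

Consequently, for $t'$ near $t$, the part of $\{u=t'\}$ near this sphere is a radial graph on which, uniformly,
$$|x-z|=r-(t'-t)/|n|+o(t'-t).$$
The graph bounds a component of $\{u>t'\}$, which is a ball by the first step. Its centre must satisfy $z(t')=z+o(t'-t)$. Thus $z(\cdot)$ has derivative zero at $t$, and for the same reason at every nearby level. So it is constant near $t$.
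\end{proof}

\begin{theorem}[Brock]\label{local}
The set of regular points is the disjoint union of at most countably many annuli
$$A_k=\{r_k<|x-z_k|<R_k\},\qquad r_k\ge0,\quad D_k:=B_{R_k}(z_k)\subset B,$$
with the following properties.
\begin{enumerate}
\item[(i)] $u=U_k(|x-z_k|)$ in $\overline{A_k}$, $U_k'<0$ on $(r_k,R_k)$, and $u\ge U_k(r_k)$ in $B_{r_k}(z_k)$.
\item[(ii)] $U_k'(r_k)=0$, and $U_k'(R_k)=0$ unless $D_k=B$.
\item[(iii)] If $j\ne k$ and $A_j$ meets $D_k$, then $D_j\subset B_{r_k}(z_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be a component of the regular set. By Lemma \ref{ball}, the spheres $\partial K(x)$, $x\in C$, are concentric and fill an open annulus $A$ of regular points, for which (i) holds. If $N\ge2$, then $A$ is connected, so $A=C$. If $N=1$, then $A$ consists of $C$ and its mirror image, which is also a component, as one sees by reversing their roles. In both cases $\partial A$ contains no regular point, which gives (ii).

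In (iii), some component $C$ of $A_j$ meets $B_{r_k}(z_k)$, and so lies in it by (ii). For $x\in C$ we have $u>U_k(r_k)$ in $K(x)$, so $K(x)$ cannot meet $\partial B_{r_k}(z_k)$. Hence $D_j=\bigcup_{x\in C}K(x)\subset B_{r_k}(z_k)$.
\end{proof}

\begin{definition}
A ball $D_k$ different from $B$ is called a \emph{hill}.
\end{definition}

If there is no hill, then there is exactly one annulus, and {\bf (S)} holds. It remains to exclude hills.

\section{Radial symmetry}

Put
$$H(t)=tg(t)-G(t)=\int_0^{g(t)}g^{-1}(\sigma)\,d\sigma.$$

\begin{definition}
The class $\mathscr A_g$ consists of the continuous $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ which either vanish near $0$, or are positive on some interval $(0,\delta)$ and satisfy
$$\int_{0+}\frac{dt}{H^{-1}(\Phi(t))}=\infty,\qquad\mbox{where }\ \Phi(t)=\int_0^t\varphi(\sigma)\,d\sigma.$$
The class $\mathscr A_g^+$ consists of those $\varphi\in\mathscr A_g$ which are non-decreasing near $0$.
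\end{definition}

The growth conditions concern the zeros $(\rho,\tau)$ of $f$ with $\rho<R$.
\begin{enumerate}
\item[\bf (a)] For each such zero with $\tau>0$ there is $\varphi\in\mathscr A_g$ such that $f(r,t)\le\varphi(\tau-t)$ for $(r,t)$ near $(\rho,\tau)$ with $t\le\tau$.
\item[\bf (b)] For each such zero with $\tau=0$ there is $\varphi\in\mathscr A_g^+$ such that $-f(r,t)\le\varphi(t)$ for $(r,t)$ near $(\rho,0)$.
\item[\bf (c)] For each such zero there is $\varphi\in\mathscr A_g^+$ such that $-f(r,t)\le\varphi(t-\tau)$ for $(r,t)$ near $(\rho,\tau)$ with $t\ge\tau$.
\end{enumerate}

Let $q(x)=f(|x|,u(x))$. By the equation, $q$ is a radial function $q_k(|x-z_k|)$ on $\overline{A_k}$. The positive functions $V=-U_k'$ and $P=g(V)$ satisfy
\begin{equation}\label{ode}
(r^{N-1}P)'=r^{N-1}q_k,\qquad (H(V))'=VP'\qquad\mbox{on }(r_k,R_k).
\end{equation}
Since $P$ vanishes at $r_k$, and also at $R_k$ in the case of a hill, it follows that
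\begin{equation}\label{sign}
q_k(r_k)\ge0\ \mbox{ for all }k,\qquad q_k(R_k)\le0\ \mbox{ if $D_k$ is a hill.}
\end{equation}

\begin{lemma}\label{zero}
{\rm (i)} If $r_k>0$, then $q_k(r_k)=0$.

{\rm (ii)} Let $N\ge2$ or $f(\cdot,0)\ge0$. If there is a hill, then there is a hill $D_k$ with $q_k(R_k)=0$.
\end{lemma}

\begin{proof}
By the equation, regular points are dense in $B\cap\{q\ne0\}$.

(i) Otherwise $q>0$ in a small ball $Q$ centred on $\partial B_{r_k}(z_k)$. Some $A_j$ meets $Q\cap B_{r_k}(z_k)$. Then $D_j\subset B_{r_k}(z_k)$, so $D_j$ is a hill whose boundary meets $Q$. This contradicts \eqref{sign}.

(ii) Let $N\ge2$, and suppose that $q_k(R_k)<0$ for a hill $D_k$. As the annuli are disjoint, each $\partial D_j$ with $j\ne k$ has at most one point in common with $\partial D_k$, and so does $\partial B$. Choose $x_0\in\partial D_k$ on none of these countably many spheres, and $\varepsilon>0$ with $q<0$ in $B_{2\varepsilon}(x_0)\subset B$. By \eqref{sign} this ball meets no set $\{|x-z_j|=r_j\}$. So every annulus meeting $B_\varepsilon(x_0)$ has width at least $\varepsilon$, and there are only finitely many of them. Only $A_k$ has $x_0$ in its closure. Hence there are no regular points near $x_0$ outside $\overline{D_k}$, contrary to density.

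Let $N=1$, and suppose that $q_k(R_k)<0$ for a hill $D_k$. Then $\tau=U_k(R_k)>0$. After a reflection, we may assume that $D_k$ has an endpoint $x_0\ge0$. Let $x^*\in[x_0,R)$ be the largest critical point with $u(x^*)=\tau$. By \eqref{f}, $q(x^*)<0$, so $u'>0$ immediately to the right of $x^*$. Thus $x^*$ is the left endpoint of a hill. The right endpoint of that hill contradicts the choice of $x^*$.
\end{proof}

The next lemma is the usual energy estimate behind the strong maximum principle; compare \cite{Va,PS}.

\begin{lemma}\label{hopf}
Neither of the following can occur:
\begin{enumerate}
\item[(i)] $r_k>0$, and $q_k(r)\le\varphi(U_k(r_k)-U_k(r))$ near $r_k$ for some $\varphi\in\mathscr A_g$;
\item[(ii)] $D_k$ is a hill, and $-q_k(r)\le\varphi(U_k(r)-U_k(R_k))$ near $R_k$ for some $\varphi\in\mathscr A_g^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r^*$ be the endpoint in question. We regard $W=|U_k-U_k(r^*)|$, $V$ and $P$ as functions of the small variable $\sigma=|r-r^*|$. All three vanish at $\sigma=0$, and $\dot W=V$.

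In case (i), \eqref{ode} gives $\dot P\le\varphi(W)$. In case (ii), integration of \eqref{ode} and the monotonicity of $\varphi$ give $r^{N-1}P\le R_k^{N-1}\sigma\varphi(W)$, and hence
$$\dot P=-q_k+(N-1)P/r\le2\varphi(W)\le2\varphi(2W).$$
So in both cases $\dot P\le\mu\varphi(\mu W)$, with $\mu=1$ or $\mu=2$. Multiplying by $V$ and integrating, we get $0<H(\dot W)\le\Phi(\mu W)$. Therefore $\varphi$ does not vanish identically near $0$, and
$$\int_0^{\mu W(\sigma)}\frac{dt}{H^{-1}(\Phi(t))}\le\mu\sigma<\infty.$$
This contradicts $\varphi\in\mathscr A_g$.
\end{proof}

\begin{theorem}\label{thc}
Let $N\ge2$ or $f(\cdot,0)\ge0$. If {\bf (c)} holds, then $u$ satisfies {\bf (S)}.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{zero} provides a hill $D_k$ with $q=0$ on $\partial D_k$. Take $x_0\in\partial D_k\cap B$ and apply {\bf (c)} at $(|x_0|,u(x_0))$, along the radius from $z_k$ to $x_0$. This gives case (ii) of Lemma \ref{hopf}, which is impossible.
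\end{proof}

\begin{theorem}\label{thab}
Let $N\ge2$ or $f(\cdot,0)\ge0$. If {\bf (a)} and {\bf (b)} hold, then $u$ satisfies {\bf (S)} with $R'=0$.
\end{theorem}

\begin{proof}
Condition {\bf (a)} and parts (i) of Lemmas \ref{zero} and \ref{hopf} show that $r_j=0$ for all $j$. So each $D_j$ contains exactly one critical point.

Suppose that a hill $D_k$ has $\tau=U_k(R_k)>0$. By Sard's theorem, the restriction of $u$ to a segment from $z_k$ to $\partial B$ has a regular value $t\in(0,\tau)$. The first point $x$ of the segment with $u(x)=t$ lies in some $A_j$. By connectedness, $\overline{D_k}\subset K(x)\subset D_j$. But $z_k$ and all points of $\partial D_k$ are critical, a contradiction.

Thus $u=0$ on the boundary of every hill. The proof of Theorem \ref{thc} now applies with {\bf (b)} in place of {\bf (c)}.
\end{proof}

The following two remarks concern the hypotheses and are not used in the proofs.

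\begin{remark}\label{rem1}
For $N=1$, Theorem \ref{thc} fails without the condition on $f(\cdot,0)$. Take $g(t)=t$, $f(t)=t-1$ and $u=1-\cos x$ on $(-2\pi,2\pi)$.
\end{remark}

\begin{remark}\label{rem2}
In \cite{BT}, conditions {\bf (b)} and {\bf (c)} are written with $\mathscr A_g$, which is presented as the class of $\varphi$ for which the strong maximum principle holds for $\mathscr Lv\le\varphi(v)$, $v\ge0$. Our theorems do hold for every $\varphi$ with the latter property. Indeed, in case (ii) of Lemma \ref{hopf} the function $u-U_k(R_k)$, extended by zero outside $D_k$, violates that principle near $\partial D_k$. However, the theorem of Pucci and Serrin \cite[Theorem 1.1.1]{PS} assumes that $\varphi$ is monotone near $0$ (see also \cite[Definition 2.1]{Zh}). With all of $\mathscr A_g$, Theorems \ref{thc} and \ref{thab} would be false, as we now show.

Let $N=2$. For $0\le\sigma\le\frac12$ put $V=e^{-1/\sigma}$ and $W=\int_0^\sigma V$, and let $I_k=[a_k,2a_k]$ with $a_k=4^{-k}$. Given a continuous $\psi\ge0$ with $\psi(0)=0$, let $P$ solve $\dot P=\psi+P/(1-\sigma)$, $P(0)=0$. We can choose $\psi$ positive on $(0,\frac12]$ with
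$$\int_{I_k}\psi V\le\int_0^{a_k}PV\qquad\mbox{for all }k\ge1.$$
To do so, start with a $\psi$ that vanishes exactly on $\{0\}\cup\bigcup I_k$ and add a sufficiently small function that is positive on $(0,\frac12]$; this only increases $P$. Define $g(V)=P$ and $\varphi(W)=\psi$, and continue $g$ linearly. Then $g\in C^1(0,\infty)$, $g'>0$, and
$$\Phi(W(2a_k))=\int_0^{2a_k}\psi V\le\int_0^{a_k}\dot PV=H(V(a_k)).$$
So the integral of $1/H^{-1}(\Phi)$ over $W(I_k)$ is at least $V(a_k)^{-1}\int_{I_k}V$, which tends to infinity. Hence $\varphi\in\mathscr A_g$.

Now put $r=1-\sigma$. Continue $rP$ to $0\le r\le\frac12$ as a $C^1$ function that equals $r^2$ near $0$ and has exactly one critical point in $(0,\frac12)$. Define $U$ by $U'=-g^{-1}(P)$ on $[0,1]$ and $U=0$ on $[1,\infty)$. Put $f(U(r))=(rP)'/r$ for $0<r\le1$, and $f=2$ on $[U(0),\infty)$. Then $f=-\varphi$ near $0$. At its only other zero, $f$ passes from negative to positive values. So {\bf (a)}, {\bf (b)}, {\bf (c)} hold with $\mathscr A_g$. Yet $U(|x-z|)$ solves {\bf (P)} in $B_2(0)$ whenever $|z|<1$.
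\end{remark}

\section{Instability of non-symmetric solutions}

Now let $f=f(u)$, and consider
$$J(v)=\int_B\big(G(|\nabla v|)-F(v)\big)\,dx\quad\mbox{on}\quad X=\{v\in C^1(\overline B):v=0\mbox{ on }\partial B\}.$$
Local minimality refers to the $C^1$ norm. Our competitors are non-negative, so the definition of $F$ on $(-\infty,0)$ is irrelevant.

Let $D$ be a hill and $\tau=u|_{\partial D}$. The function $v$ equal to $u$ in $D$ and to $\tau$ elsewhere belongs to $C^1(\mathbb R^N)$, and $v\ge\tau$. For $\varepsilon\ge0$ put
$$v_\varepsilon(x)=\min_{|y-x|\le\varepsilon}v(y),\qquad
I(\varepsilon)=\int_{\mathbb R^N}\big(G(|\nabla v_\varepsilon|)-F(v_\varepsilon)+F(\tau)\big)\,dx.$$
This is the familiar inf-convolution over balls. It reduces the radius of every level sphere in $D$ by $\varepsilon$, and so is a finite version of the variation in the direction $U'$ used in \cite[Lemma 4.6]{BT}.

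\begin{lemma}\label{erode}
As $\varepsilon\to0$ we have $v_\varepsilon\to v$ in $W^{1,\infty}$. Moreover, $I(\varepsilon)<I(0)$ for $\varepsilon\ge R$, and for all $\varepsilon>0$ if $N\ge2$.
\end{lemma}

\begin{proof}
The function $v_\varepsilon$ is Lipschitz. If the minimum defining $v_\varepsilon(x)$ is attained at $y$, then $v(\cdot+y-x)$ touches $v_\varepsilon$ from above at $x$. So $\nabla v_\varepsilon(x)=\nabla v(y)$ wherever $v_\varepsilon$ is differentiable. This proves the first claim.

Let $j$ run over the annuli contained in $D$. By Theorem \ref{local}, they cover $\{\nabla v\ne0\}$, and each $D_j$ is a hill. Put
$$A_j^\varepsilon=\{r_j<|x-z_j|+\varepsilon<R_j\}.$$
For $x\in A_j^\varepsilon$ we have $v_\varepsilon(x)=U_j(|x-z_j|+\varepsilon)$, and every minimum point $y$ lies in $A_j$. So these sets are disjoint. Conversely, suppose that a minimum point $y$ for some $x$ lies in $A_j$. Since $v<v(y)$ just outside $\overline{K(y)}$, the closed ball of radius $\varepsilon$ about $x$ lies in $\overline{K(y)}$ and touches its boundary at $y$. Hence $x\in A_j^\varepsilon$. It follows that $\nabla v_\varepsilon=0$ almost everywhere outside $\bigcup A_j^\varepsilon$.

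Integration by parts gives
$$I(\varepsilon)=\int_{\mathbb R^N}\Big(G(|\nabla v_\varepsilon|)+\frac1Nf(v_\varepsilon)\,x\cdot\nabla v_\varepsilon\Big)dx.$$
On $A_j^\varepsilon$ we may replace $x$ by $x-z_j$, because $f(v_\varepsilon)\nabla v_\varepsilon$ is odd about $z_j$. With $\omega=|\partial B_1|$, $V_j=-U_j'$ and $T_j=(r_j,R_j)\cap(\varepsilon,\infty)$, we obtain
$$I(\varepsilon)=\omega\sum_j\int_{T_j}\Big(G(V_j)(r-\varepsilon)^{N-1}-\frac1Nf(U_j)V_j\,(r-\varepsilon)^N\Big)dr.$$
By \eqref{ode}, $f(U_j)V_j=(H(V_j))'+(N-1)V_jg(V_j)/r$. We integrate by parts once more. The function $H(V_j)(r-\varepsilon)^N$ vanishes at both ends of $T_j$, and $G(t)+H(t)=tg(t)$. Therefore
$$I(\varepsilon)=\omega\sum_j\int_{r_j}^{R_j}V_j\,g(V_j)\,\chi\Big(1-\frac\varepsilon r\Big)\,r^{N-1}dr,$$
where $\chi(t)=t^{N-1}-\frac{N-1}Nt^N$ for $t>0$ and $\chi(t)=0$ for $t\le0$.

In particular $I(\varepsilon)=0<I(0)$ for $\varepsilon\ge R$. If $N\ge2$, then $\chi'(t)=(N-1)t^{N-2}(1-t)>0$ on $(0,1)$. So $\chi(t)<\chi(1)$ for all $t<1$, which completes the proof.
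\end{proof}

\begin{theorem}\label{thmin}
Let $u$ solve {\bf (P)} with $f=f(u)$. If $u$ is a global minimizer of $J$ in $X$, or if $N\ge2$ and $u$ is a local minimizer, then $u$ satisfies {\bf (S)}.
\end{theorem}

\begin{proof}
Suppose that there is a hill $D$. Take $\varepsilon=R$ in the first case and $\varepsilon>0$ small in the second. In $D$, replace $u$ by a mollification of $v_\varepsilon$ at a scale $\delta<\varepsilon$. Since $v_\varepsilon=\tau$ within distance $\varepsilon$ of $\partial D$, the resulting function $\tilde u$ lies in $X$. By Lemma \ref{erode}, it is arbitrarily $C^1$-close to $u$ when $\varepsilon$ is small. As $\delta\to0$, dominated convergence gives
$$J(\tilde u)-J(u)\to I(\varepsilon)-I(0)<0,$$
a contradiction.
\end{proof}

Theorems \ref{thc}, \ref{thab} and \ref{thmin} together prove Theorem A.

\begin{remark}\label{rem3}
For $N=1$ a local minimizer need not be symmetric, even under the hypotheses of \cite[Theorem 4.9]{BT}. (Those of \cite[Theorem 4.5]{BT} cannot hold when $N=1$.) Take $g(t)=t^3$, $F(t)=-\frac34t^2(1-t)^2$ and $R>4\pi$. Let $u=\sin^2(x/2)$ on $[0,\pi]\cup[3\pi,4\pi]$, $u=1$ on $[\pi,3\pi]$, and $u=0$ elsewhere. Then $u$ solves {\bf (P)} and gives equality in Young's inequality
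$$\tfrac14|v'|^4-F(v)\ge|v(1-v)|^{3/2}|v'|.$$
Hence $J(v)\ge J(u)$ for every Lipschitz $v$ that vanishes at $\pm R$ and attains the value $1$. If instead $v<1$ is uniformly close to $u$, replace it on $[\pi,3\pi]$ by the solution that rises from $v(\pi)$ to $1$ along a translate of $\sin^2(x/2)$, stays at $1$, and descends in the same way to $v(3\pi)$. This does not increase $J$, because $-F$ is convex near $1$. So $u$ is a local minimizer.
\end{remark}

\end{document}
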